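# Assortment Optimization with I.I.D. Noise: Logit Is the Only Tractable Log-Concave Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *assortment optimization* problem, a seller offers a subset of $n$ products so as to maximize expected revenue. We consider the classical choice model in which the utility of each alternative is a given number plus an independent draw from a fixed distribution $F$. Gumbel noise gives the multinomial logit model, where the problem is solved by sorting. We prove the following.

1. The problem is NP-hard for *every* log-concave distribution $F$ that is not Gumbel, with no constraint on the assortment.
2. The same holds for non-Gumbel densities of bounded variation whose right tail is exponential or satisfies a mild heavy-tail condition.
3. In particular, the problem is NP-hard for the Exponomial model, for which an FPTAS was known, and for the independent probit model. Under the Exponential Time Hypothesis, neither admits a $2^{o(n)}$-time algorithm.

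## 1 Introduction

**Background and Motivation.** Offering one more product has two effects. It attracts customers who would otherwise leave, and it diverts customers from products that may be more profitable. Balancing these effects is a basic problem of revenue management, and its difficulty depends on how customers choose.

The model we study goes back to Thurstone [15]. Fix a distribution function $F$ with density $f$. Product $i\in[n]$ has a base utility $u_i$ and a revenue $r_i>0$. The *outside option* $0$ has base utility $u_0$ and earns nothing. A customer offered $S\subseteq[n]$ draws independent $\xi_i\sim F$ and selects the $i\in S\cup\{0\}$ that maximizes $u_i+\xi_i$. The choice probabilities and the expected revenue are

$$P_i(S)=\int f(t-u_i)\prod_{j\in (S\cup\{0\})\setminus\{i\}}F(t-u_j)\,dt,\qquad R(S)=\sum_{i\in S}r_iP_i(S).\tag{1}$$

The *Gumbel* distributions $F(t)=\exp(-e^{a-bt})$, $b>0$, give the *multinomial logit* model. Normal noise gives the *independent probit* model. The distribution $F(t)=\min\{e^t,1\}$ gives the *Exponomial* model [1].

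Since $R(S)$ may be irrational, we include an explicit tolerance in the decision problem. The distribution $F$ is not part of the input.

> **Assortment Optimization with noise $F$ (AO$(F)$)**
>
> **Input:** Rationals $u_0,\dots,u_n$, $r_1,\dots,r_n$, a target $T$ and a tolerance $\eta>0$, all in binary.
>
> **Question:** Is $\max_S R(S)\ge T+\eta$, or is $\max_S R(S)\le T-\eta$? One of the two is promised.

Call $F$ *evaluable* if $P_i(S)$ can be computed to within $2^{-m}$ in time polynomial in $m$ and the input length.

**Our Results and Discussion.** Talluri and van Ryzin [14] showed that under logit choice some optimal assortment consists of the $k$ products of highest revenue, for some $k$. Thus $n$ evaluations of $R$ suffice. Our main result is that no other log-concave noise is tractable.

**Theorem 1.** *Let $F$ have a log-concave density. If $F$ is not Gumbel, then AO$(F)$ is NP-hard under polynomial-time Turing reductions, and under many-one reductions if $F$ is evaluable.*

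Hence, unless P = NP, an evaluable log-concave model has a polynomial-time algorithm if and only if it is logit. Hardness holds however close $F$ is to a Gumbel distribution.

Log-concavity can be replaced by a condition on the right tail. Let $\lambda=f/(1-F)$ be the *hazard rate*.

**Theorem 2.** *The conclusion of Theorem 1 also holds if $F$ is not Gumbel, $F<1$ everywhere, $f$ has bounded variation, and one of the following is true.*

- *(T1) $\lambda(t)$ has a finite positive limit as $t\to\infty$.*
- *(T2) $1/\lambda$ is nondecreasing and Lipschitz on some ray $[t_0,\infty)$.*

The usual noise distributions are evaluable, so for them the difficulty lies entirely in selecting the assortment.

**Theorem 3.** *AO$(F)$ is NP-hard under many-one reductions for the Exponomial and independent probit models. The same holds for standard logistic, Laplace, exponential and uniform noise, and for Student noise with an integer number of degrees of freedom, including Cauchy noise. In each case, finding an optimal assortment is NP-hard, and under the Exponential Time Hypothesis (ETH) it cannot be done in time $2^{o(n)}$ times a polynomial in the input length.*

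Our reduction is from Subset Sum and produces an exponentially small tolerance, so it proves weak NP-hardness. For the Exponomial model this is unavoidable unless P = NP, because that model has an FPTAS [3].

The proof starts from an instance with $2N$ identical products, of which exactly $N$ should be offered. We perturb their utilities by small numbers $u_i$ and adjust their revenues so that the objective becomes, up to a third-order error, a constant plus $\frac B2(\sum_{i\in S}u_i)^2$. If $B<0$, an optimal assortment solves a zero-sum problem. The main work is to show that, for each non-Gumbel noise in our classes, one instance can have both the prescribed optimal size and $B<0$.

**Related Work.** Alptekinoğlu and Semple [1] developed the Exponomial model for assortment and price optimization. Aouad, Feldman and Segev [3] gave an FPTAS for its assortment problem and proved NP-hardness for extensions of that problem. To our knowledge, the complexity of the basic problem was open, as it was for independent probit and the other distributions in Theorem 3.

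The closest hardness result is due to Bowers, Garbea, Pountourakis and Taggart [5], building on Khodabakhsh, Pountourakis and Taggart [12]. They prove NP-hardness, and give a PTAS, for independent utilities whose distributions are specified separately for each product in the input. They also note that no model with independent utilities had previously been shown to be NP-hard. In our setting the reduction cannot design distributions: every utility is a translate of one prescribed $F$.

With correlated utilities, hardness is known for mixtures of logits [13], variants of nested logit [8], and distributions over rankings [2]. Theorem 1 can be viewed as a computational counterpart of Yellott's characterization [16] of Gumbel noise by Luce's choice axiom.

Two ingredients of the proof are familiar. Detecting a subset sum at the peak of a strictly concave function is an established device, used for example by Chen et al. [6] for item pricing and by Choudhary et al. [7] for a sum-minus-product objective. The rescalings of the tail of $F$ are those of extreme value theory [9].

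## 2 Preliminaries

Throughout, $F$ is fixed, and constants may depend on it. The letter $K$ denotes such a constant, not necessarily the same at each occurrence.

*Distributions.* Put $H=-\ln F$ and $h=f/F=-H'$. Where $0<F<1$,

$$h=\lambda\,(e^H-1).\tag{2}$$

An expression containing a positive power of $F$ is read as zero where $F=0$, and $F^0=1$.

All densities below have finite total variation $V$ on $\mathbb R$. Consequently $f\le V$ and

$$\|F(\cdot-u)-F\|_\infty\le V|u|,\quad \|f(\cdot-u)-f\|_1\le V|u|,\quad \|F(\cdot-u)-F+uf\|_1\le Vu^2/2.\tag{3}$$

The last bound follows by integrating the second one in $u$.

We use the following standard facts about a log-concave density $f$ (see [4]). It is bounded and unimodal, hence of bounded variation. It has exponentially bounded tails, and it is positive and continuous in the interior of its support. Where they are defined, $h$ is nonincreasing, $\lambda$ is nondecreasing, and $f(t+s)/f(t)$ is nonincreasing in $t$ for each $s>0$.

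We also use Chebyshev's covariance inequality: two nonincreasing functions of one random variable have nonnegative covariance. The covariance is positive if one function is strictly decreasing and the other is not almost surely constant.

*Numerical Evaluation.* The reduction needs accurate choice probabilities. These can always be obtained from the problem itself.

**Observation 4.** *Every $F$ is evaluable relative to an oracle for AO$(F)$.*

*Proof.* If all revenues are $1$, the optimum is $1-P_0([n])$, which binary search approximates. Any alternative may be designated as the outside option. ∎

For the usual distributions no oracle is needed.

**Lemma 5.** *Each distribution in Theorem 3 is evaluable.*

*Proof.* In each case $F$ and $f$ can be computed to $m$ bits in polynomial time, and $\Pr(|\xi|>x)=O(1/x)$. Moreover, for $t$ outside a finite set $\Sigma\subset\mathbb Q$, the function $F$ is analytic at $t$, and its Taylor series converges and is bounded by a constant on the disc $|z-t|\le(1+|t|)/4$. This is immediate for the piecewise linear and piecewise exponential cases. In the other cases, the discs lie in the region $|\mathrm{Im}\,z|\le(1+|\mathrm{Re}\,z|)/3$, where $f$ is analytic and $O((1+|z|)^{-2})$.

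Let $g$ be the integrand in (1), and let $d(t)=1+\min_j|t-u_j|$. Away from the points of $u_j+\Sigma$, Cauchy's estimates give
$$|g^{(D)}(t)|/D!\le K^{n+1}(8/d(t))^D.$$
Truncate the integral to $|t-u_i|\le2^{O(m)}$ and cut it at those points. Subdivide geometrically into polynomially many intervals, each of length at most $1/16$ of the minimum of $d$ on it. On each interval, interpolation at $D$ equally spaced interior points has error at most $K^{n+1}2^{-D}$. Take a suitable $D=O(n+m)$ and integrate the interpolants. The integration weights are rationals of polynomial length. ∎

## 3 Hardness from Balanced Gadgets

### 3.1 The gadget

A *gadget of order $N\ge2$* has parameters $M\in[N]$, $v,w\in\mathbb R$ and $c>0$. It consists of:

- $2N$ *items*, each with base utility $0$ and revenue $1$;
- $M$ *anchors*, each with base utility $v$ and revenue $1+c$;
- the outside option, with base utility $w$.

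Let $R(i,j)$ be the revenue from offering $i$ anchors and $j$ items. Define
$$F_a(t)=F(t-v)^M,\qquad F_0(t)=F(t-w),\qquad G=F_aF_0,$$
$$d\nu_+=cF_0\,dF_a,\qquad d\nu_-=F_a\,dF_0,\qquad \nu=\nu_+-\nu_-.$$
When all anchors and $j$ items are offered, some anchor is chosen with probability $\pi_a(j)=\int F^jF_0\,dF_a$. The outside option is chosen with probability $\pi_0(j)=\int F^jF_a\,dF_0$. Hence $R(M,j)$ equals
$$\rho(j):=1+c\,\pi_a(j)-\pi_0(j)=1+\int F^j\,d\nu .$$
We use these formulas for all real $j\ge0$. Put
$$q=\int fF^{N-1}G\,dt,\quad I=\int f^2F^{N-2}G\,dt,\quad A=\int fF^{N-1}d\nu,\quad C=\int f^2F^{N-2}d\nu,$$
and define the *curvature* of the gadget by
$$B=C-2AI/q.$$

For an integer $L$, the gadget is *$L$-balanced* if:

- **(G1)** $N,c,|v|,|w|\le L$;
- **(G2)** $R(i,j)\le\rho(N)-1/L$ for all integers $0\le i\le M$, $0\le j\le2N$ with $(i,j)\ne(M,N)$;
- **(G3)** $B\le-1/L$.

**Observation 6.** *(i) Condition (G2) implies $q\ge1/L$. (ii) If $M=1$ or $v=0$, it suffices to check (G2) for $i=M$.*

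*Proof.* (i) The $N$th item is chosen with probability $q$, and it then raises the revenue by at most $1$. So $q\ge\rho(N)-\rho(N-1)$.

(ii) Adding an anchor never lowers the revenue, so only the pair $(M-1,N)$ needs attention. If $v=0$, then $R(M-1,N)\le R(M,N-1)$. If $M=1$, then $\rho(N)-R(0,N)\ge c\,\pi_a(N)\ge\rho(N)-\rho(N+1)$. ∎

### 3.2 Perturbing a gadget

Fix a gadget satisfying (G1) and (G2). Write $O^*(x)$ for a quantity of absolute value at most $L^Kx$. Define
$$a(u)=\int\big(F(t-u)-F(t)\big)F^{N-1}d\nu,\qquad p(u)=\int f(t-u)F^{N-1}G\,dt.$$
Suppose all anchors and $N$ items are offered, and the base utility of one item is changed to $u$. Then $a(u)$ is the change in revenue and $p(u)$ is that item's choice probability. Both can therefore be computed from choice probabilities.

**Lemma 7.** *Let $0<\varepsilon\le L^{-K}$ for a sufficiently large $K$, and let $|\widetilde B|\le|B|+1$. Offer all anchors and $N$ items. Give the $i$th item base utility $u_i\in[-\varepsilon,\varepsilon]$ and revenue $1+\delta_i$, where*
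$$\delta_i=\frac{\widetilde Bu_i^2/2-a(u_i)}{p(u_i)}.\tag{4}$$
*Then $\delta_i=O^*(\varepsilon)$, and the expected revenue is*
$$\rho(N)+\frac B2\Big(\sum_iu_i\Big)^2+\frac{\widetilde B-B}{2}\sum_iu_i^2+O^*(\varepsilon^3).$$

*Proof.* The measure $|\nu|$ has mass at most $1+c$ and density at most $V(1+cM)$. By (3), $a(u_i)=-Au_i+O^*(\varepsilon^2)$ and $p(u_i)=q+O^*(\varepsilon)$. Since $q\ge1/L$,
$$\delta_i=(A/q)u_i+O^*(\varepsilon^2).\tag{5}$$

Write $e_i=F(\cdot-u_i)-F$ and $f_i=f(\cdot-u_i)$. The expected revenue is
$$1+\int\prod_i(F+e_i)\,d\nu+\sum_i\delta_iP_i,\qquad\text{where } P_i=\int f_i\prod_{j\ne i}(F+e_j)\,G\,dt.$$
Consider the identities
$$e_ie_j-u_iu_jf^2=(e_i+u_if)e_j-u_if(e_j+u_jf),$$
$$f_ie_j+u_jf^2=(f_i-f)e_j+f(e_j+u_jf).$$
By (3), their right sides have $L^1$ norms $O(\varepsilon^3)$ and $O(\varepsilon^2)$, respectively. Expanding the products gives
$$1+\int\prod_i(F+e_i)\,d\nu=\rho(N)+\sum_ia(u_i)+C\sum_{i<j}u_iu_j+O^*(\varepsilon^3),$$
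$$P_i=p(u_i)-I\sum_{j\ne i}u_j+O^*(\varepsilon^2).$$
By (4) and (5), the revenue is
$$\rho(N)+\frac{\widetilde B}{2}\sum_iu_i^2+\Big(C-\frac{2AI}q\Big)\sum_{i<j}u_iu_j+O^*(\varepsilon^3).$$
Completing the square proves the lemma. ∎

Take $\widetilde B=0$, $u_1=u_2=\varepsilon$, and all other $u_i=0$. The revenue is then $\rho(N)+B\varepsilon^2+O^*(\varepsilon^3)$. Thus, for evaluable $F$ and rational gadget parameters, $B$ can be computed to $m$ bits in time polynomial in $m$, $L$ and the length of the parameters.

**Lemma 8.** *If $F$ is evaluable and an $L$-balanced gadget of order $N$ exists, then a $4L$-balanced gadget of order $N$ with rational parameters can be found in time $L^{O(1)}$.*

*Proof.* Change $v,w,c$ by at most $\varepsilon$. By (3), this changes $\nu$ in total variation, $G$ uniformly, and each $R(i,j)$, all by $O^*(\varepsilon)$. Since $q\ge1/L$, it also changes $B$ by $O^*(\varepsilon)$ when $\varepsilon\le L^{-K}$. Hence a grid of mesh $L^{-K}$, with $K$ large enough, contains a $2L$-balanced gadget.

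Enumerate $M\in[N]$ and the grid points with $c,|v|,|w|\le2L$. For each, estimate the least margin in (G2), and then $-B$, to within $1/(12L)$. Reject as soon as an estimate is below $1/(3L)$. Some gadget is accepted, and every accepted gadget is $4L$-balanced. ∎

### 3.3 Reduction from Subset Sum

Call $F$ *balanceable* if there is a $K$ such that an $N^K$-balanced gadget of order $N$ exists for all sufficiently large $N$.

**Proposition 9.** *If $F$ is balanceable, then AO$(F)$ is NP-hard under Turing reductions, and under many-one reductions if $F$ is evaluable. The many-one reduction maps a Subset Sum instance with $k$ numbers to an instance with $O(k)$ products.*

*Proof.* By Observation 4, we may assume that choice probabilities can be evaluated. Take an instance $a_1,\dots,a_k$ with target $a_0$ of the NP-complete Subset Sum problem [10]. Let $N$ be the larger of $k$ and a sufficiently large constant. Pad the list with zeros to length $2N$, and put $b_i=Na_i-a_0$. The instance is positive if and only if some $N$ of the $b_i$ sum to zero. Let $W=1+\max_i|b_i|$.

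Use Lemma 8 to find an $L$-balanced gadget of order $N$ with $L=N^{O(1)}$. For a large constant $K$, set
$$\varepsilon=\frac1{W^2L^K},\qquad u_i=\frac{\varepsilon b_i}{W},\qquad \Delta=\frac{\varepsilon^2}{2LW^2}.$$
Compute $\widetilde B$ with $|\widetilde B-B|\le\varepsilon$. Give item $i$ base utility $u_i$ and a rational revenue within $\varepsilon^3$ of $1+\delta_i$, with $\delta_i$ as in (4). These revenues are positive, and the construction takes polynomial time.

Suppose $S$ contains all anchors and exactly $N$ items. By Lemma 7,
$$R(S)=\rho(N)+\frac{B\varepsilon^2}{2W^2}\Big(\sum_{\text{items }i\in S}b_i\Big)^2+O^*(\varepsilon^3).$$
For large $K$ the error is at most $\Delta/8$. Thus $R(S)\ge\rho(N)-\Delta/8$ if the sum is zero. Otherwise the sum is a nonzero integer, and (G3) gives $R(S)\le\rho(N)-7\Delta/8$.

For every other $S$, condition (G2) and (3) give
$$R(S)\le\rho(N)-1/L+O^*(\varepsilon)\le\rho(N)-\Delta.$$
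Output $\eta=\Delta/4$ and a rational $T$ within $\Delta/8$ of $\rho(N)-\Delta/2$. The instance has at most $3N$ products. ∎

### 3.4 Obtaining gadgets from a limit

It remains to prove balanceability. We verify (G2) by passing to a limit in which the number of items is a continuous variable.

Suppose $M,v,w$ and scale factors $\alpha_N,\beta_N>0$ are given for an infinite sequence of orders $N$. Put
$$\phi_N(x)=\alpha_N\big(\pi_a(Nx)-\pi_a(N)\big),\qquad \psi_N(x)=\beta_N\big(\pi_0(Nx)-\pi_0(N)\big).$$
Choose the anchor premium by
$$\gamma_N=\psi_N'(1)/\phi_N'(1),\qquad c=\gamma_N\alpha_N/\beta_N.\tag{6}$$
Then
$$J_N(x):=\gamma_N\phi_N(x)-\psi_N(x)=\beta_N\big(\rho(Nx)-\rho(N)\big).$$
Say that a function $J$ *peaks at $1$* if $J(1)=J'(1)=0$, $J''(1)<0$, and $J<0$ on $(0,2]\setminus\{1\}$.

**Lemma 10.** *Suppose $\phi_N\to\phi$ and $\psi_N\to\psi$ in $C^2$ on compact subsets of $(0,2]$, with $\phi'(1)\ne0$. Suppose $J=\gamma\phi-\psi$ peaks at $1$ for some $\gamma>0$. Then $\gamma_N\to\gamma$. If also*
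$$\limsup_N\ \sup_{0\le x\le\delta}J_N(x)<0\quad\text{for some }\delta\in(0,1),\tag{7}$$
*then $\rho(N)-\rho(j)=\Omega(1/(\beta_NN^2))$, uniformly over the integers $j\in[0,2N]\setminus\{N\}$.*

*Proof.* Since $J'(1)=0$, we have $\gamma_N\to\psi'(1)/\phi'(1)=\gamma$. By construction, $J_N(1)=J_N'(1)=0$. On a fixed neighborhood of $1$ we eventually have $J_N''\le J''(1)/2$, so $J_N(x)\le J''(1)(x-1)^2/4$ there. On the rest of $[0,2]$, convergence and (7) bound $J_N$ above by a negative constant. Substitute $x=j/N$. ∎

## 4 Gadgets for Exponential Tails

In this section $F$ is not Gumbel, $F<1$ everywhere, and $\lambda(t)\to\lambda_\infty\in(0,\infty)$. The best of many items then behaves like a single Gumbel competitor. We show that this competitor draws customers from the anchor and from the outside option in varying proportions.

Let $\Lambda(z)=e^{-\lambda_\infty z}$. For $v_0,w_0\in\mathbb R$ and $x\ge0$, define
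$$\Phi(x)=\int e^{-x\Lambda(z)}F(z-w_0)f(z-v_0)\,dz,\qquad \Psi(x)=\int e^{-x\Lambda(z)}F(z-v_0)f(z-w_0)\,dz.$$
Both functions are positive and continuous, and they tend to zero at infinity. On $(0,\infty)$ they are smooth with negative derivatives.

**Lemma 11.** *For some $v_0,w_0$, the ratio $\Phi/\Psi$ is not constant.*

*Proof.* Suppose otherwise, and take $v_0=0$ and $w_0=-s$ with $s>0$. Uniqueness of the Laplace transform gives a constant $k(s)>0$ such that $h(z)=k(s)h(z+s)$ for almost every $z$ with $F(z)>0$. Integration gives $H(z)=k(s)H(z+s)$ for all such $z$.

If $F$ vanished somewhere, we could let $z$ decrease to the largest zero of $F$. The left side would diverge while the right side stayed bounded. So $0<H<\infty$ everywhere, and $\ln H(z+s)-\ln H(z)$ is independent of $z$. By continuity, $\ln H$ is affine. Thus $F$ is Gumbel, a contradiction. ∎

**Lemma 12.** *There are $v_0,w_0$ and $\gamma>0$ such that $\gamma\Phi-\Psi$ has its unique maximum on $[0,\infty)$ at $x=1$, with negative second derivative there.*

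*Proof.* Exchanging $v_0$ and $w_0$ exchanges $\Phi$ and $\Psi$. By Lemma 11, we may therefore assume that $\Phi(x_1)/\Psi(x_1)>\Phi(0)/\Psi(0)$ for some $x_1$. For $\gamma=\Psi(0)/\Phi(0)$, the function $\gamma\Phi-\Psi$ is positive at $x_1$ and zero at $0$ and $\infty$. Hence, for all $\gamma$ in an open interval, its maximum is attained, and only in $(0,\infty)$.

Its critical points solve $\Psi'(x)/\Phi'(x)=\gamma$. At such a point its second derivative is $-\Phi'\cdot(\Psi'/\Phi')'$. By Sard's theorem, for almost every $\gamma$ this is nonzero at all critical points.

The function $\gamma\mapsto\max_x(\gamma\Phi(x)-\Psi(x))$ is convex, hence differentiable almost everywhere. Where it is differentiable, all maximizers have the same value of $\Phi$, so they coincide.

Choose $\gamma$ with both properties. Translating $v_0$ and $w_0$ together multiplies the variable $x$ by an arbitrary positive constant, so the maximizer can be moved to $1$. ∎

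**Proposition 13.** *Under the assumptions of this section, $F$ is balanceable.*

*Proof.* Choose $t_N$ with $H(t_N)=1/N$. Then $t_N=O(\log N)$. With $v_0,w_0,\gamma$ from Lemma 12, take
$$M=1,\qquad v=t_N+v_0,\qquad w=t_N+w_0,\qquad \alpha_N=\beta_N=1.$$
Put $\Lambda_N(z)=NH(t_N+z)$ and $\ell_N(z)=Nh(t_N+z)$. The hazard rate converges and is bounded on $\mathbb R$. Using (2), we obtain
$$\Lambda_N\to\Lambda,\qquad \ell_N\to\lambda_\infty\Lambda,\qquad \ell_N\le K\Lambda_Ne^{\Lambda_N/N},$$
where the limits are pointwise.

In the variable $z=t-t_N$, the finite measures $F_0\,dF_a$ and $F_a\,dF_0$ do not depend on $N$, and $F^{Nx}=e^{-x\Lambda_N}$. By bounded convergence, $\pi_a(Nx)\to\Phi(x)$ and $\pi_0(Nx)\to\Psi(x)$ in $C^2$ on compact subsets of $(0,2]$. The functions themselves converge uniformly on $[0,2]$, since they are monotone with continuous limits. Thus Lemma 10 applies, including (7), and the margins in (G2) are $\Omega(N^{-2})$.

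Bounded convergence also gives
$$NA\to-\lambda_\infty J'(1)=0,\qquad N^2C\to\lambda_\infty^2J''(1)<0.$$
By Fatou's lemma, $Nq=\int\ell_Ne^{-\Lambda_N}G\,dz$ is eventually bounded away from zero. The substitution $y=\Lambda_N(z)$ gives $N^2I\le K\int_0^\infty ye^{-y/2}dy$. Hence $N^2B\to\lambda_\infty^2J''(1)<0$. By Observation 6(ii), the gadget is $N^3$-balanced for large $N$. ∎

## 5 Gadgets for Light Tails

In this section $f$ is log-concave and $\lambda$ is unbounded. This includes the probit and Exponomial models. The best of many items is now concentrated in a short interval, on which the anchor's density can be made nearly constant.

### 5.1 The limiting tail

Define
$$H(t_N)=1/N,\qquad h_N=h(t_N),\qquad \sigma_N=1/(Nh_N).$$
Then $|t_N|=O(\log N)$. Since $\lambda(t_N)\to\infty$, equation (2) gives $\sigma_N\to0$. Substitute $t=t_N+\sigma_Nz$ and put
$$\Lambda_N(z)=NH(t),\qquad \ell_N(z)=h(t)/h_N.$$
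We have $\Lambda_N'=-\ell_N$ and $\Lambda_N(0)=\ell_N(0)=1$.

**Lemma 14.** *(i) For every $\delta\in(0,1)$ there is a $K_\delta$ such that, for large $N$,*
$$\Lambda_N^a\,\ell_N^b\,e^{-\delta\Lambda_N}\le K_\delta e^{-\delta|z|/2}\qquad(a,b\in\mathbb Z_{\ge0},\ 1\le a+b\le3).$$

*(ii) Every infinite sequence of orders has a subsequence along which $\ell_N\to\ell$ and $\Lambda_N\to\Lambda$ pointwise, with $\Lambda(z)=\int_z^\infty\ell<\infty$. The function $\ell$ is nonincreasing and $\ell(0)=1$. On the interval $Z=\{\Lambda>0\}$, we have $\ell>0$, and the functions $\Lambda/\ell$ and $\ell(z+s)/\ell(z)$ are nonincreasing for each $s>0$.*

*Proof.* By (2), $Nh_N/2\le\lambda(t_N)\le Nh_N$. We use the monotonicity of $h$ and $\lambda$.

For $z\le0$, it gives $\Lambda_N\ge1+|z|$ and $\ell_N\le\Lambda_Ne^{\Lambda_N/N}$. This proves (i) on that side.

For $z\ge0$, it gives $\Lambda_N/2\le\ell_N\le1$, and hence $\Lambda_N\le e^{-z/2}$. Since $\ell_N(z)\le\Lambda_N(z-1)$, we also get $\ell_N\le2e^{-z/2}$. This completes (i).

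For $z\le0$, the bound $\lambda(t)\le1/\sigma_N$ gives $1-F(t)\le e^{|z|}/N$. Thus $\Lambda_N$ and $\ell_N$ are uniformly bounded on each compact set once $N$ is large. Helly's selection theorem gives a pointwise limit $\ell$ along a subsequence, and dominated convergence gives $\Lambda_N\to\Lambda$. Since $\ell$ is nonincreasing, it is positive on $Z$.

On $Z$, the function $\Lambda/\ell$ is the limit of $N(e^{\Lambda_N/N}-1)/\ell_N=Nh_N/\lambda(t)$, which is nonincreasing. Since $F(t)\to1$ for fixed $z$, the ratio $\ell(z+s)/\ell(z)$ is the limit of $f(t+s\sigma_N)/f(t)$, which is also nonincreasing. ∎

### 5.2 Properties of the limit

Fix a limit from Lemma 14 and a shift $s>0$. Write $\ell_s(z)=\ell(z+s)$. This function is not almost everywhere constant on $Z$: it is at least $1$ for $z\le-s$, and it tends to zero at the right end of $Z$. Define
$$\gamma=\frac{\int\Lambda e^{-\Lambda}\ell_s\,dz}{\int\Lambda e^{-\Lambda}\,dz},\qquad J(x)=\int\big(e^{-x\Lambda}-e^{-\Lambda}\big)(\gamma-\ell_s)\,dz.\tag{8}$$
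The integrals converge for $x>0$ by Lemma 14(i). We have $\gamma>0$, and dominated convergence shows that $\gamma\to0$ as $s\to\infty$.

**Lemma 15.** *The function $J$ peaks at $1$.*

*Proof.* Take covariances under the probability density on $Z$ proportional to $\Lambda e^{-\Lambda}$. Under this density, $\ell_s$ has mean $\gamma$. Up to a positive factor,
$$J'(x)=\mathrm{Cov}\big(e^{(1-x)\Lambda},\ell_s\big),\qquad J''(1)=-\mathrm{Cov}(\Lambda,\ell_s).$$
The function $\Lambda$ is strictly decreasing on $Z$. Hence $J'>0$ on $(0,1)$, $J'<0$ on $(1,\infty)$, and $J''(1)<0$. ∎

The next inequality gives the sign of the curvature. From now on, expectations and covariances refer to the density $\ell e^{-\Lambda}$ on $Z$. Under it, $\Lambda$ is an exponential random variable of mean $1$. Let $\kappa=\mathbb E[\ell]>0$.

**Lemma 16.** *$\mathbb E[(\ell-2\kappa)(\gamma-\ell_s)]<0$.*

*Proof.* Let $\theta=\ell_s/\ell$. Both $\ell$ and $\Lambda/\ell$ are nonincreasing, so
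$$\kappa\,\mathbb E[\Lambda/\ell]\le\mathbb E[\Lambda]=1.$$
By (8), it follows that
$$\gamma=\frac{\mathbb E[\Lambda\theta]}{\mathbb E[\Lambda/\ell]}\ge\kappa\,\mathbb E[\Lambda\theta].$$
Therefore
$$\begin{aligned}\mathbb E[(\ell-2\kappa)(\gamma-\ell\theta)]&=-\gamma\kappa+\kappa^2\,\mathbb E[\theta]-\mathbb E[(\ell-\kappa)^2\theta]\\&\le-\kappa^2\,\mathrm{Cov}(\Lambda,\theta)-\mathbb E[(\ell-\kappa)^2\theta].\end{aligned}$$
Both terms are nonpositive because $\theta$ is nonnegative and nonincreasing. If $\theta$ is not almost surely constant, the first term is negative. If it is, then its value is positive, and $\ell=\ell_s/\theta$ is not almost surely constant. In that case the second term is negative. ∎

### 5.3 Construction of the gadget

**Proposition 17.** *Under the assumptions of this section, $F$ is balanceable.*

*Proof.* Suppose that infinitely many orders $N$ have no $N^4$-balanced gadget. Among them, pass to a subsequence as in Lemma 14. We construct such gadgets for all large $N$ in this subsequence, which is a contradiction.

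*Parameters.* Fix $t_*$ and $d>0$ such that $[t_*-d,t_*]$ lies in the interior of the support of $f$. Put $F_*=F(t_*)$ and $f_*=f(t_*)$. Choose $s$ so large that the number $\gamma$ in (8) satisfies
$$\gamma\,\frac{F_*}{f_*}\Big(\frac2d+h(t_*-d)\Big)<\frac12.\tag{9}$$
Take
$$M=1,\quad v=t_N-t_*,\quad w=-s\sigma_N,\quad \alpha_N=\frac1{\sigma_Nf_*},\quad \beta_N=\frac N{F_*}.$$
Then (6) gives $c=\gamma_Nh_NF_*/f_*$. In the variable $z$,
$$\alpha_NF_0\,dF_a=\Big[F_0\,\frac{f(t_*+\sigma_Nz)}{f_*}\Big]dz,\qquad \beta_NF_a\,dF_0=\Big[\frac{G}{F_*}\Big]\ell_N(z+s)\,dz.\tag{10}$$
The bracketed factors are uniformly bounded and tend to $1$ pointwise. Also $\ell_N(z+s)\le\ell_N(z)$, and $|e^{-x\Lambda_N}-e^{-\Lambda_N}|\le\Lambda_Ne^{-\delta\Lambda_N}$ for $x\in[\delta,2]$.

By Lemma 14(i) and dominated convergence, $\phi_N$ and $\psi_N$ converge as Lemma 10 requires. The limit satisfies $\phi'(1)=-\int\Lambda e^{-\Lambda}dz\neq0$, and $\gamma\phi-\psi$ is the function $J$ of (8). By Lemmas 10 and 15, $\gamma_N\to\gamma$.

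*Small assortments.* We verify (7). Let $t'=t_N-d$ and $t''=t_N-s\sigma_N$, so that $t''-t'\ge d/2$ for large $N$. Since $h$ is nonincreasing,
$$d\nu_-\ge h_NG\,dt\ \text{ for }t\le t'',\qquad d\nu_+\le c\,h(t_*-d)\,G\,dt\ \text{ for }t\ge t'.$$
For every real $j\ge0$, the monotonicity of $F$, $F_0$ and $G$ now gives
$$\int_{-\infty}^{t'}F^jd\nu_+\le cF(t')^jG(t')\le\frac{2c}{d\,h_N}\int_{t'}^{t''}F^jd\nu_-,$$
$$\int_{t'}^{t''}F^jd\nu_+\le\frac{c\,h(t_*-d)}{h_N}\int_{t'}^{t''}F^jd\nu_-.$$
By (9), for large $N$,
$$\int_{-\infty}^{t''}F^jd\nu\le-\frac12\int_{-\infty}^{t''}F^jd\nu_-.$$
Hence, for $0\le x\le\delta<1$,
$$\rho(Nx)-\rho(N)\le-\frac12\int_{-\infty}^{t''}F^{N\delta}d\nu_-+\int F^Nd\nu_-+\int_{t''}^\infty(1-F^N)\,d\nu_+.$$
After multiplication by $\beta_N$, the right side converges, by (10) and Lemma 14, to
$$-\frac12\int_{-\infty}^{-s}e^{-\delta\Lambda}\ell_s\,dz+\int e^{-\Lambda}\ell_s\,dz+\gamma\int_{-s}^\infty(1-e^{-\Lambda})\,dz.$$
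The last two terms are finite and independent of $\delta$. The first tends to $-\infty$ as $\delta\to0$, because $\ell_s\ge1$ on $(-\infty,-s]$. This proves (7). By Lemma 10 and Observation 6(ii), the margins in (G2) are $\Omega(N^{-3})$.

*Curvature.* We have $fF^{N-1}=h_N\ell_Ne^{-\Lambda_N}$ and $f^2F^{N-2}=h_N^2\ell_N^2e^{-\Lambda_N}$. Dominated convergence gives
$$\beta_Nq\to1,\qquad \frac{\beta_NI}{h_N}\to\kappa,\qquad \frac{\beta_NA}{h_N}\to\mathbb E[\gamma-\ell_s],\qquad \frac{\beta_NC}{h_N^2}\to\mathbb E[\ell(\gamma-\ell_s)].$$
By Lemma 16,
$$\beta_NB/h_N^2\to\mathbb E[(\ell-2\kappa)(\gamma-\ell_s)]<0.$$
For large $N$ we have $1/N\le h_N\le2V$. Thus $-B=\Omega(N^{-3})$ and $c=O(1)$. Since $|v|,|w|=O(\log N)$, the gadget is $N^4$-balanced. ∎

*Proof of Theorem 1.* The hazard rate of a log-concave density is nondecreasing. If it is bounded, then $F<1$ everywhere and $\lambda$ has a finite positive limit, so Proposition 13 applies. Otherwise Proposition 17 applies. In both cases Proposition 9 gives the result. ∎

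## 6 Gadgets for Heavy Tails

In this section $F<1$ everywhere, and $m=1/\lambda$ is unbounded, nondecreasing and $k$-Lipschitz on $[t_0,\infty)$. The best of many items is now so dispersed that the outside option behaves like a fixed threshold.

**Proposition 18.** *Under the assumptions of this section, $F$ is balanceable.*

*Proof.* Take $M=N$, $v=0$ and $\alpha_N=\beta_N=1$. Choose $w$ with $2NH(w)=1$, and put
$$y(t)=2NH(t),\qquad g(t)=h(t)/h(w).$$

*Tail estimates.* On $[t_0,\infty)$ we have $(\ln m)'\le k\lambda$ almost everywhere, so $m\,(1-F)^k$ is nonincreasing there. Consequently $m(w)=O(N^k)$ and $h(w)=\Omega(N^{-k-1})$. Moreover,
$$w-t_0\le m(w)\int_{t_0}^w\lambda\,dt=O(N^k\log N).$$
By (2),
$$g(t)=\frac{e^{y(t)/(2N)}-1}{e^{1/(2N)}-1}\cdot\frac{\lambda(t)}{\lambda(w)}.$$
For $t_0\le t\le w$, the last factor is at most $((1-F(t))/(1-F(w)))^k\le y(t)^k$. For $t<t_0$, it is at most $Ky(t)^k$, because $\lambda(t)\le K\lambda(t_0)$. For $t\ge w$, it is at most $1$. Hence
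$$g\le y\ \text{ when }y\le1,\qquad g\le Ky^{k+1}e^{y/(2N)}\ \text{ when }y\ge1.\tag{11}$$

Since $m(w)\to\infty$ and $m$ is Lipschitz, $y(w+z)\to1$ and $g(w+z)\to1$ for each fixed $z$. It follows that $F_0$, viewed as a function of $y$, tends to $1$ for $y<1$ and to $0$ for $y>1$.

*The optimal number of items.* Put $X=(1+x)/2$. By bounded convergence,
$$\pi_0(Nx)=\int e^{-Xy(w+z)}f(z)\,dz\to e^{-X}$$
in $C^2$ for $x\in[0,2]$. Integration by parts gives $\pi_a(Nx)=(1-\pi_0(Nx))/(2X)$, so $\phi'(1)\ne0$. Up to an additive constant,
$$J(x)=\frac{X+\gamma/2}{D(X)},\qquad\text{where } D(X)=\frac X{1-e^{-X}}.$$
We have $D(X)=\frac X2+\frac X2\coth\frac X2$, so $D''>0$. For $\gamma=2/(e-2)$, the tangent to $D$ at $X=1$ is $D'(1)(X+\gamma/2)$. Thus $J$ peaks at $1$, and $J(0)<0$. Lemma 10 and Observation 6(ii) give margins $\Omega(N^{-2})$ in (G2), and $c\to\gamma$.

*Curvature.* For $i=0,1,2$, let $\mu_i=\int_0^\infty g^iF_0e^{-y}\,dy$. By (11), these numbers are bounded, and
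$$\mu_0\to1-\frac1e,\qquad \limsup_N\mu_2\le\int_0^1y^2e^{-y}dy=2-\frac5e.$$
Changing variables gives $I/q=h(w)\mu_1/\mu_0$, as well as $F^Nd\nu_+=\frac c2F_0e^{-y}|dy|$ and $F^Nd\nu_-=e^{-y}dF_0$. By (11) and bounded convergence, $\int g^ie^{-y}dF_0\to1/e$. Therefore
$$\frac B{h(w)^2}=\frac{\mu_2}{e-2}-\frac1e+\frac{2\mu_1}{\mu_0}\Big(\frac1e-\frac{\mu_1}{e-2}\Big)+o(1).$$
Maximizing the last product over $\mu_1$ gives
$$\limsup_N\frac B{h(w)^2}\le\frac{2e-5}{e(e-2)}-\frac1e+\frac{e-2}{2e(e-1)}<0.224-0.367+0.077<0.$$
So $-B=\Omega(N^{-2k-2})$, and the gadget is $N^K$-balanced for a suitable $K$ and all large $N$. ∎

*Proof of Theorem 2.* Under (T1), use Proposition 13. Under (T2), either $1/\lambda$ is bounded, in which case (T1) holds, or Proposition 18 applies. Proposition 9 completes the proof. ∎

*Proof of Theorem 3.* None of the listed distributions is Gumbel, and all but the Student distributions are log-concave. For Student noise with $d$ degrees of freedom, $m=1/\lambda$ satisfies $m(t)\sim t/d$ and
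$$m'(t)=-1+m(t)\,\frac{(d+1)t}{d+t^2}\to\frac1d,$$
so (T2) holds. Lemma 5 and Theorems 1 and 2 give many-one hardness. By Lemma 5 again, an algorithm that finds an optimal assortment also decides AO$(F)$.

Under ETH, Subset Sum with $k$ numbers cannot be solved in time $2^{o(k)}$ times a polynomial. This follows from the sparsification lemma [11] and the standard reduction from 3-SAT, which uses two numbers per variable and per clause. Proposition 9 produces $O(k)$ products, so the bound carries over. ∎

## 7 Future Research

- Does Theorem 2 hold with no condition on the tail? By Proposition 9, it would suffice to show that every non-Gumbel density of bounded variation is balanceable.
- Does the independent probit model admit an FPTAS? Our reduction does not exclude one.
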